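\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf k}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\dAs}{d\As}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notation}

\begin{document}

\title{Derived $A$-infinity algebras via sums of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livernet, Roitzheim and Whitehouse proved that the operad governing Sagave's derived $A$-infinity algebras is the cobar construction on the Koszul dual cooperad of the operad $\dAs$ of bidgas. We give a short proof, over any commutative ring and with the original signs. Once each planar unary-binary tree has been given a suitable sign, the Koszul dual cooperad is spanned by the sums of all trees with a fixed number of unary vertices and of leaves. This needs neither a distributive law nor a homology computation. We also prove directly that $\dAs$ is Koszul.
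\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Over a field, a differential graded algebra is determined up to quasi-isomorphism by an $A_\infty$-structure on its homology. This is Kadeishvili's theory of minimal models~\cite{Kad80}. Sagave~\cite{Sag10} extended it to arbitrary commutative rings by replacing the homology with a projective resolution. The resolution carries a bigraded structure, called a derived $A_\infty$-algebra.

Livernet, Roitzheim and Whitehouse placed these structures within Koszul duality. Let $\dAs$ be the operad of bidgas, that is, of associative algebras in bicomplexes, and let $dA_\infty$ be the operad of derived $A_\infty$-algebras. Their main theorem~\cite[Theorem~3.2]{LRW13} is the equality
\[
dA_\infty=\Omega\big((\dAs)^{\ac}\big).
\]
The difficulty lies in determining the cooperad $(\dAs)^{\ac}$, with its signs. In~\cite{LRW13}, its size is obtained from the theory of distributive laws. A basis is then defined recursively, and the cocomposition is found by an inductive sign calculation. Maes and Muro~\cite[Theorem~4.10]{MM22}, simplifying the thesis~\cite{Maes16}, treat the more general case in which $\As$ is replaced by a Koszul operad. They build a candidate cooperad from a second distributive law, prove that a twisted composite product is acyclic, and identify the candidate by comparison with the bar construction. Other interpretations of derived $A_\infty$-algebras appear in~\cite{ALRWZ15,CELW18}, and a version with several objects in~\cite{Yuan26}.

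Here we compute $(\dAs)^{\ac}$ from its definition. It sits inside a cofree cooperad with a basis of planar unary-binary trees. We choose the sign of each tree by evaluating it in an endomorphism operad of rank one over a polynomial ring. With this choice, the corelations say that a coefficient does not change when a tree is rotated, or when a unary vertex slides past a binary one. These moves connect all trees with $u$ unary vertices and $v$ leaves. The sum of those trees is therefore the basis element we want, and its cocomposition is read off by cutting edges. The table compares the three proofs.
\smallskip

\begin{center}
\begin{tabular}{lll}
&identification of $(\dAs)^{\ac}$&source of the cocomposition\\
\hline
\cite{LRW13}&duality for distributive laws&induction on a recursive basis\\
\cite{MM22}&acyclicity and a comparison theorem&a cooperadic distributive law\\
this paper&connectivity of a set of trees&cutting edges\\
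\hline
\end{tabular}
\end{center}
\medskip

The ingredients have precedents. For $\As$, the description of the Koszul dual by signed sums of binary trees is classical~\cite[Chapter~9]{LV12}. Our auxiliary operad is, up to regrading, the linear dual of $(\dAs)^{\ac}$, so the argument is a form of the quadratic duality of Ginzburg and Kapranov~\cite{GK94}. The closest calculation of that kind known to us is Loday's, for associative algebras with a derivation~\cite[Appendix]{Lod10}. Producing signs from the endomorphisms of a shifted line is the device of operadic suspension~\cite{GJ94}. It was applied to derived $A_\infty$-algebras in~\cite{ALRWZ15,AR23}, and the polynomial variable already occurs in~\cite{LRW13,ALRWZ15}. Our contribution is to normalise the tree basis first, so that the size of the cooperad and its signs come out of one elementary argument.

\bigskip
Section~\ref{sec:review} fixes the definitions. In Section~\ref{sec:cooperad} we determine $(\dAs)^{\ac}$, and in Section~\ref{sec:main} we deduce the main theorem. The rest of the paper is not needed for that theorem. It shows that the same trees give the two companion results of~\cite{LRW13}, namely that $dA_\infty$ is a minimal model of $\dAs$ (Section~\ref{sec:koszul}) and the formula for the full cocomposition (Section~\ref{sec:full}). Only definitions are taken from the literature.

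\section{A review of the definitions}\label{sec:review}

We work over an arbitrary commutative ring $\kk$, with non-symmetric operads and with the conventions of~\cite{LRW13}.

\subsection{Derived $A_\infty$-algebras}

An $(\mathbb N,\mathbb Z)$-bigraded module has a horizontal and a vertical degree. An operation of bidegree $(a,b)$ lowers the first by $a$ and raises the second by $b$. If $f$ and $g$ have bidegrees $(a,b)$ and $(c,d)$, we put $|f||g|=ac+bd$, and interchanging $f$ and $g$ produces the sign $(-1)^{|f||g|}$. The suspension $s$ has bidegree $(0,-1)$.

Our operads live in \emph{vertical bicomplexes}, which are bigraded modules with a differential $d$ of bidegree $(0,1)$. In the endomorphism operad $\End_A$ of such an object, we have $f\circ_{r+1}g=f(1^{\otimes r}\otimes g\otimes 1^{\otimes t})$, and $\partial f=df-(-1)^b\sum_k f\circ_k d$ if $f$ has vertical degree $b$.

\begin{nota}
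A \emph{splitting} of $(u,v)$ consists of integers $i,p,r,t\geq 0$ and $j,q\geq 1$ with
\[
u=i+p,\qquad v=j+q-1,\qquad j=1+r+t.
\]
It is \emph{proper} if neither $(i,j)$ nor $(p,q)$ is $(0,1)$. We write $\sum_{(u,v)}$ for a sum over all splittings and $\sum'_{(u,v)}$ for a sum over the proper ones.
\end{nota}

\begin{defn}\cite{Sag10}
A \emph{derived $A_\infty$-algebra} is a bigraded module $A$ with maps $m_{uv}\colon A^{\otimes v}\to A$ of bidegree $(u,2-u-v)$, for $u\geq 0$ and $v\geq 1$, such that for all $(u,v)$
\begin{equation}\label{eq:sagave}
\sum\nolimits_{(u,v)}(-1)^{rq+t+pj}\,m_{ij}\circ_{r+1}m_{pq}=0.
\end{equation}
\end{defn}

\begin{defn}\cite{LRW13}
The operad $dA_\infty$ is free on generators $m_{uv}$ of bidegree $(u,2-u-v)$, for $u\geq0$, $v\geq 1$ and $(u,v)\neq(0,1)$, with differential
\begin{equation}\label{eq:dAinf}
\partial m_{uv}=(-1)^u\sum\nolimits'_{(u,v)}(-1)^{rq+t+pj}\,m_{ij}\circ_{r+1}m_{pq}.
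\end{equation}
The operad $\dAs$ has zero differential. It is the quotient of the free operad on $M=\kk m_{11}\oplus\kk m_{02}$ by the ideal generated by the span $R$ of
\begin{equation}\label{eq:R}
m_{11}\circ_1m_{11},\qquad
m_{11}\circ_1m_{02}-m_{02}\circ_1m_{11}-m_{02}\circ_2m_{11},\qquad
m_{02}\circ_1m_{02}-m_{02}\circ_2m_{02}.
\end{equation}
\end{defn}

\subsection{Koszul duals and the cobar construction}

We write $\gamma$ for operadic composition, $\Delta$ for cocomposition and $\Delta_{(1)}$ for infinitesimal cocomposition. The term $c';1\otimes\cdots\otimes c''\otimes\cdots\otimes 1$ of $\Delta_{(1)}$, with $c''$ in position $k$, is abbreviated to $c'\otimes_kc''$.

Let $E$ be a collection with a homogeneous basis. The free operad $\cF(E)$ and the cofree cooperad $\cF^c(E)$ have the same underlying collection~\cite[Chapter~5]{LV12}. It has one basis element for each planar rooted tree with vertices labelled by basis elements of $E$. This element is the tensor product of the labels, and it is determined up to a sign that depends on the order of the factors. Composition grafts trees, and cocomposition is the sum of all ways of cutting them. A grafting and the corresponding cut reorder the labels in mutually inverse ways, so they carry the same Koszul sign. Thus, however the signs of the basis elements are chosen,
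\begin{equation}\label{eq:transpose}
\text{the matrices of $\Delta$ and $\Delta_{(1)}$ are the transposes of those of $\gamma$ and the $\circ_k$.}
\end{equation}

Let $s^2R\subset\cF^c(sM)$ be spanned by the elements~\eqref{eq:R} with each generator $m$ replaced by $sm$. No signs arise, since $M$ lies in vertical degree $0$. Call a morphism of cooperads $\cD\to\cF^c(sM)$ \emph{admissible} if its component on two-vertex trees takes values in $s^2R$. The \emph{Koszul dual cooperad} $(\dAs)^{\ac}$ is the sub-cooperad of $\cF^c(sM)$ whose inclusion is admissible and through which every admissible morphism factors~\cite[Chapter~7]{LV12}.

Let $\cC$ be a coaugmented cooperad with zero differential, and let $\overline{\cC}$ be the cokernel of its coaugmentation. The \emph{cobar construction} $\Omega(\cC)$ is the operad $\cF(s^{-1}\overline{\cC})$ with differential
\begin{equation}\label{eq:cobar}
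\partial(s^{-1}c)=\sum(-1)^{|s^{-1}||c'|}\,s^{-1}c'\circ_ks^{-1}c'',
\qquad\text{where }\Delta_{(1)}(c)=\sum c'\otimes_kc''.
\end{equation}
Here terms in which $c'$ or $c''$ is the identity are omitted.

\section{The cooperad $(\dAs)^{\ac}$}\label{sec:cooperad}

From now on, a \emph{tree} is a planar rooted tree, drawn with its root at the bottom, in which every vertex has one or two inputs. Labelling the unary vertices by $sm_{11}$ and the binary ones by $sm_{02}$, we see that trees index a basis of $\cF(sM)$. A tree has \emph{type} $(u,v)$ if it has $u$ unary vertices and $v$ leaves. It then has $v-1$ binary vertices, so there are finitely many trees of each type. The tree with no vertices has type $(0,1)$. We write $T'\circ_kT''$ for the result of grafting $T''$ onto the $k$th leaf of $T'$.

\subsection{A sign for each tree}

\begin{lem}\label{lem:Q}
There is an operad $\cQ$ with a basis of elements $e_{ij}$ of arity $j\geq1$ and bidegree $(i,1-i-j)$, for $i\geq 0$, in which $e_{01}$ is the identity and
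\[
e_{ij}\circ_{r+1}e_{pq}=(-1)^{r(q-1)+p(j-1)}\,e_{i+p,\,j+q-1}.
\]
\end{lem}

\begin{proof}
Let $y$ have bidegree $(0,1)$. Then $\End_{\kk y}(j)$ is free on the map $e_j\colon y^{\otimes j}\mapsto y$, of bidegree $(0,1-j)$. Moving $e_q$ past $r$ copies of $y$ gives $e_j\circ_{r+1}e_q=(-1)^{r(q-1)}e_{j+q-1}$.

Let $x$ have bidegree $(1,-1)$. As $|x||x|$ is even, the algebra $\kk[x]$ is commutative for our sign rule. We may therefore extend scalars to obtain an operad $\cQ=\kk[x]\otimes\End_{\kk y}$. Put $e_{ij}=x^i\otimes e_j$. The remaining sign $(-1)^{p(j-1)}$ comes from moving $x^p$ past $e_j$.
\end{proof}

Let $\pi\colon\cF(sM)\to\cQ$ be the morphism of operads with $\pi(sm_{11})=e_{11}$ and $\pi(sm_{02})=e_{02}$. It sends the basis element of a tree of type $(u,v)$ to $\pm e_{uv}$.

\begin{defn}
For a tree $T$ of type $(u,v)$, let $[T]$ be its basis element, with the sign chosen so that $\pi[T]=e_{uv}$. Put
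\[
\mu_{uv}=\sum_{T\text{ of type }(u,v)}[T].
\]
\end{defn}

If $T'$ and $T''$ have types $(i,j)$ and $(p,q)$, then
\begin{equation}\label{eq:graft}
[T']\circ_{r+1}[T'']=(-1)^{r(q-1)+p(j-1)}\,[T'\circ_{r+1}T''].
\end{equation}
Indeed, the two sides agree up to sign and have the same image under $\pi$. We have $\mu_{11}=sm_{11}$ and $\mu_{02}=sm_{02}$. By~\eqref{eq:graft}, the three types with two vertices give
\begin{align*}
\mu_{21}&=\mu_{11}\circ_1\mu_{11},\\
\mu_{12}&=\mu_{11}\circ_1\mu_{02}-\mu_{02}\circ_1\mu_{11}-\mu_{02}\circ_2\mu_{11},\\
\mu_{03}&=\mu_{02}\circ_1\mu_{02}-\mu_{02}\circ_2\mu_{02}.
\end{align*}
These are the elements spanning $s^2R$. So \emph{a linear combination of two-vertex trees lies in $s^2R$ exactly when trees of the same type have the same coefficient.}

\subsection{Sums of trees}

A \emph{move} replaces a subtree consisting of two adjacent vertices by another tree of the same type. The \emph{standard tree} $S_{uv}$ is a chain of $u$ unary vertices starting at the root, topped by the right comb with $v$ leaves.

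\begin{lem}\label{lem:moves}
Any two trees of the same type are connected by moves.
\end{lem}

\begin{proof}
Moves of type $(1,2)$ slide each unary vertex down past all the binary vertices below it. Moves of type $(0,3)$ then rebracket the binary part into the right comb. So every tree of type $(u,v)$ is connected to $S_{uv}$.
\end{proof}

\begin{thm}\label{thm:cooperad}
The elements $\mu_{uv}$, of bidegree $(u,1-u-v)$, form a basis of $(\dAs)^{\ac}$, and
\begin{equation}\label{eq:Delta1}
\Delta_{(1)}(\mu_{uv})=\sum\nolimits_{(u,v)}(-1)^{r(q-1)+p(j-1)}\,\mu_{ij}\otimes_{r+1}\mu_{pq}.
\end{equation}
\end{thm}

\begin{proof}
Let $\cC$ be the span of the $\mu_{uv}$. They are sums over disjoint non-empty sets of basis elements, so $\cC$ is a direct summand of $\cF^c(sM)$ and they form a basis of it.

By~\eqref{eq:transpose} and~\eqref{eq:graft}, the coefficient of $[T']\otimes_{r+1}[T'']$ in $\Delta_{(1)}(\mu_{uv})$ is the sign in~\eqref{eq:graft} if $T'\circ_{r+1}T''$ has type $(u,v)$, and zero otherwise. This is~\eqref{eq:Delta1}. In the same way, the coefficient of $[T_0];[T_1]\otimes\cdots\otimes[T_j]$ in $\Delta(\mu_{uv})$ is the coefficient of $e_{uv}$ in $\gamma(\pi[T_0];\pi[T_1],\dots,\pi[T_j])$. It depends only on the types of $T_0,\dots,T_j$, so $\Delta(\cC)\subset\cC\circ\cC$. Hence $\cC$ is a sub-cooperad. Its two-vertex part is $s^2R$, so its inclusion is admissible.

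Now let $f\colon\cD\to\cF^c(sM)$ be any admissible morphism, and write $f(z)=\sum_Tc_T(z)[T]$. Call two trees $T$ and $U$ \emph{equivalent} if they have the same type and $c_T=c_U$. Since $f$ commutes with $\Delta_{(1)}$, comparing coefficients of $[T']\otimes_{r+1}[T'']$ gives
\[
(-1)^{r(q-1)+p(j-1)}\,c_{T'\circ_{r+1}T''}(z)=\sum c_{T'}(z')\,c_{T''}(z''),
\]
where $\sum z'\otimes_{r+1}z''$ is the part of $\Delta_{(1)}(z)$ in position $r+1$. So replacing $T'$ or $T''$ by an equivalent tree replaces $T'\circ_{r+1}T''$ by an equivalent tree. Admissibility says that two-vertex trees of the same type are equivalent. A tree can be built from any of its two-vertex subtrees by successive graftings, so trees differing by a move are equivalent. By Lemma~\ref{lem:moves}, $c_T$ depends only on the type of $T$. This means that $f$ factors through $\cC$, and so $\cC=(\dAs)^{\ac}$.
\end{proof}

\section{Derived $A_\infty$-structures}\label{sec:main}

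\subsection{The operad $dA_\infty$}

The main theorem of~\cite{LRW13} now follows by comparing two signs.

\begin{thm}\label{thm:main}
The assignment $m_{uv}\mapsto s^{-1}\mu_{uv}$ is an isomorphism $dA_\infty\cong\Omega((\dAs)^{\ac})$ of operads in vertical bicomplexes. The algebras over this operad are exactly the derived $A_\infty$-algebras.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cooperad}, the cobar construction is free on the elements $s^{-1}\mu_{uv}$ with $(u,v)\neq(0,1)$, and these have bidegree $(u,2-u-v)$. By~\eqref{eq:cobar} and~\eqref{eq:Delta1}, a proper splitting contributes $s^{-1}\mu_{ij}\circ_{r+1}s^{-1}\mu_{pq}$ to $\partial(s^{-1}\mu_{uv})$, with sign $-1$ raised to the power
\[
(1-i-j)+r(q-1)+p(j-1)\equiv u+rq+t+pj\pmod 2.
\]
Here we used $j-1=r+t$ and $u=i+p$. This is the sign in~\eqref{eq:dAinf}, which proves the first assertion.

An algebra over $dA_\infty$ is a vertical bicomplex $(A,d)$ with maps $m_{uv}$, for $(u,v)\neq(0,1)$, that satisfy~\eqref{eq:dAinf} in $\End_A$. Put $m_{01}=-d$. For $(u,v)=(0,1)$, equation~\eqref{eq:sagave} says that $d^2=0$. For any other $(u,v)$, the splittings that are not proper contribute
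\[
(-1)^um_{01}m_{uv}+(-1)^{v-1}\sum_km_{uv}\circ_km_{01}=-(-1)^u\,\partial m_{uv}
\]
to~\eqref{eq:sagave}, so that~\eqref{eq:sagave} is equivalent to~\eqref{eq:dAinf}.
\end{proof}

\subsection{The Koszul property}\label{sec:koszul}

In~\cite[Proposition~3.3]{LRW13}, the Koszul property of $\dAs$ is deduced from a general theorem on distributive laws. We give a direct proof over $\kk$. The method is the filtration argument of Priddy~\cite{Pri70} and Hoffbeck~\cite{Hof10}, applied to the cobar construction, with a single integer in place of an ordering of monomials.

For a tree $T$, let $\phi(T)$ be the sum, over all vertices, of the number of leaves of $T$ lying above the rightmost input of that vertex.

\begin{lem}\label{lem:phi}
Replacing a standard subtree of $T$ by a different tree of the same type strictly decreases $\phi(T)$.
\end{lem}

\begin{proof}
Let the subtree have type $(u,v)$, and let its inputs carry $n_1,\dots,n_v\geq1$ leaves of $T$. Put any tree $U$ of type $(u,v)$ in its place. The contributions of the vertices outside $U$ do not depend on $U$. A unary vertex of $U$ contributes at most $n_1+\cdots+n_v$, with equality exactly when no binary vertex of $U$ lies below it. The binary vertices of $U$ are indexed by $1\leq k<v$, the $k$th being where the paths from inputs $k$ and $k+1$ meet. This vertex contributes at most $n_{k+1}+\cdots+n_v$, with equality exactly when it lies on the path from input $v$ to the root. All these bounds are attained if and only if $U=S_{uv}$.
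\end{proof}

\begin{prop}\label{prop:koszul}
The morphism $dA_\infty\to\dAs$ that fixes $m_{11}$ and $m_{02}$ and kills the other generators is a quasi-isomorphism. Hence $\dAs$ is Koszul, with minimal model $dA_\infty$.
\end{prop}

\begin{proof}
The operad $dA_\infty$ lies in vertical degrees $\leq0$, and its degree $0$ part is $\cF(M)$. The generators of degree $-1$ are $m_{21}$, $m_{12}$ and $m_{03}$, and their differentials are the negatives of the relations~\eqref{eq:R}. So $H^0(dA_\infty)=\dAs$. The differential is decomposable, so it only remains to show that there is no cohomology in negative degrees.

Call an internal edge of a tree \emph{good} if its lower vertex is unary, or if it joins two binary vertices and is the right input of the lower one. A tree is standard if and only if all its internal edges are good. Let $G(T)$ be the set of good edges of $T$.

Given a tree monomial of $dA_\infty$, replace each vertex labelled $m_{uv}$ by a copy of $S_{uv}$, and mark the $u+v-2$ internal edges of that copy. This identifies the tree monomials with the pairs $(T,\Sigma)$, where $T$ is a tree and $\Sigma\subset G(T)$ is the set of marked edges. The vertical degree of $(T,\Sigma)$ is $-|\Sigma|$.

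By~\eqref{eq:dAinf}, each term of $\partial(T,\Sigma)$ has coefficient $\pm1$ and replaces one of the copies $S_{uv}$ by some $S_{ij}\circ_{r+1}S_{pq}$, with the grafting edge unmarked. Cutting a standard tree at an internal edge gives two standard trees. Hence the terms with $S_{ij}\circ_{r+1}S_{pq}=S_{uv}$ correspond bijectively to the internal edges of $S_{uv}$, and each of them simply unmarks that edge. All other terms decrease $\phi(T)$, by Lemma~\ref{lem:phi}.

The pairs with $\phi(T)\leq a$ therefore span a subcomplex for each $a$. This filtration is finite in each arity and horizontal degree. The associated graded complex is a direct sum of complexes $K_T$, where $K_T$ has the subsets of $G(T)$ as a basis and
\[
\partial\Sigma=\sum_{e\in\Sigma}\pm\,(\Sigma\setminus\{e\}).
\]
If $G(T)$ is empty, then $K_T$ is concentrated in degree $0$. Otherwise fix $e\in G(T)$. The subsets not containing $e$ span a subcomplex, and the component of $\partial$ that removes $e$ maps the span of the other subsets isomorphically onto it. So $K_T$ is the cone of an isomorphism and is acyclic. Thus no $K_T$ has cohomology in negative degrees, and neither does $dA_\infty$.
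\end{proof}

\section{The full cocomposition}\label{sec:full}

Theorem~\ref{thm:main} used only the signs of $\Delta_{(1)}$. The study of $\infty$-morphisms in~\cite[Section~4]{LRW13} also needs those of $\Delta$, given in~\cite[Theorem~2.8]{LRW13}. These too can be read off from $\cQ$.

\begin{cor}\label{cor:full}
In $(\dAs)^{\ac}$ we have
\[
\Delta(\mu_{uv})=\sum_{\substack{i+p_1+\cdots+p_j=u\\ q_1+\cdots+q_j=v}}(-1)^X\,\mu_{ij};\mu_{p_1q_1}\otimes\cdots\otimes\mu_{p_jq_j},
\]
where
\[
X=\sum_{k=1}^{j-1}\Big((p_k+q_k)(j+k)+q_k\sum_{l=k+1}^j(p_l+q_l)\Big).
\]
\end{cor}

\begin{proof}
By the proof of Theorem~\ref{thm:cooperad}, the required sign is the coefficient of $e_{uv}$ in the composite $\gamma(e_{ij};e_{p_1q_1},\dots,e_{p_jq_j})$. Insert the inputs from left to right, and put $n_k=q_1+\cdots+q_{k-1}$. The $k$th insertion takes place in position $n_k+1$ of an element of arity $j-k+n_k+1$. By Lemma~\ref{lem:Q}, the total exponent is
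\[
\sum_{k=1}^j\big(n_k(q_k-1)+p_k(j-k+n_k)\big).
\]
Since $\sum_kn_k=\sum_kq_k(j-k)$, this is congruent to $X$ modulo $2$.
\end{proof}

\begin{rem}
Sorting the trees in $\mu_{uv}$ according to their root vertex gives, for $(u,v)\neq(0,1)$,
\[
\mu_{uv}=\mu_{11}\circ_1\mu_{u-1,v}+\sum_{\substack{p_1+p_2=u\\q_1+q_2=v}}(-1)^{p_1+q_1+q_1(p_2+q_2)}\,\gamma(\mu_{02};\mu_{p_1q_1},\mu_{p_2q_2}),
\]
where the first term is absent if $u=0$. This is the recursion that defines the basis in~\cite{LRW13}. Our sums of trees are therefore the same elements, and the formulas of that paper apply to them unchanged.
\end{rem}

\end{document}
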